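\documentclass{lmcs}
\keywords{behavioural distance, Hellinger-Kantorovich metric, distribution monad,
quantitative equational theories, L\'evy-Prokhorov metric, labelled Markov processes}
\usepackage{hyperref,amsmath,amssymb}
\usepackage[all]{xy}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cM{\mathcal{M}}
\def\E{\mathbb{E}}
\def\LP{\mathrm{LP}}
\def\fid{\mathrm{fid}}
\def\supp{\operatorname{supp}}
\def\PMet{\mathbf{PMet_1}}
\renewcommand{\epsilon}{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The Coarsest Axiomatizable Behavioural Distance]{The Coarsest Axiomatizable
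Behavioural Distance\\ via Hellinger-Kantorovich Lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A behavioural distance for probabilistic processes is determined by a way of lifting
distances from states to distributions. The liftings that can be axiomatized by
quantitative equations are the liftings of the distribution monad, and the Kantorovich
lifting is the standard one. The L\'evy-Prokhorov lifting tolerates errors that the
Kantorovich lifting does not, but it is not a monad lifting.

We determine how tolerant an axiomatizable distance can be. Among all liftings of the
distribution monad that distinguish different coins, the spherical Hellinger-Kantorovich
lifting induces the coarsest behavioural distance, up to uniform equivalence. It is
strictly coarser than the Kantorovich distance: it can tend to $0$ while the latter tends
to $1$. On labelled Markov chains it still bounds the difference in probability of every
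linear-time property, and it can be computed to any precision in polynomial time.

We also characterize the distance by spans whose apex carries two transition structures,
and show that the L\'evy-Prokhorov functor has no monad structure at all.
\end{abstract}

\maketitle

\section{Introduction}

Bisimilarity of probabilistic systems~\cite{LS91} can be destroyed by an arbitrarily
small change of one probability. Since~\cite{GJS90}, the usual remedy has been to compare
states by a pseudometric whose kernel is bisimilarity. Most of these pseudometrics follow
one recipe~\cite{BBKK18}: choose a lifting of distances from states to distributions, and
take a fixpoint.

The reference choice is the Kantorovich lifting. The resulting distance $d_K$ has a
logical characterization~\cite{DGJP04} and a final coalgebra
semantics~\cite{vBW05,vBHMW07}. On labelled Markov chains it is computable in polynomial
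time and bounds the total variation distance of traces~\cite{CvBW12}, which is itself
\#P-hard to approximate~\cite{Kie18}. Moreover, the Kantorovich lifting is a lifting of
the distribution \emph{monad}, and this is the property that corresponds to an
axiomatization by quantitative equations~\cite{MPP16,MSV24}. Its weakness is pessimism,
since small errors add up linearly along a run.

The $\epsilon$-distance of~\cite{DLT08} does not accumulate errors. Desharnais and
Sokolova~\cite{DS26} showed that it comes from the L\'evy-Prokhorov lifting, and that the
usual multiplication of distributions is not nonexpansive for this lifting. They asked
whether another multiplication could make it a monad, and proposed to explore the
distances induced by other liftings. Both points lead to a more basic question. How
tolerant can a behavioural distance be if its lifting is a monad? In particular, is $d_K$
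already the best one can do?

Figure~\ref{fig:coin} suggests that there is room for improvement. Toss a coin about
$10^9$ times, with $p=\frac12+10^{-6}$ in one system and $p=\frac12-10^{-6}$ in the
other. The two systems are hard to tell apart by their outputs, yet $d_K>0.999$. The
distance studied below shows that no event changes its probability by more than $0.064$
(Example~\ref{ex:coin} and Corollary~\ref{cor:logic}).

\begin{figure}
$\xymatrix@C=30mm{
h_p \ar@(dl,ul)[]^{(1-\kappa)p}\ar@/^1pc/[r]^{(1-\kappa)(1-p)} &
t_p \ar@/^1pc/[l]^{(1-\kappa)p}\ar@(dr,ur)[]_{(1-\kappa)(1-p)}}$
\caption{Tossing a coin of bias $p$, and stopping with probability $\kappa$ at each step}
\label{fig:coin}
\end{figure}

Our main result, Theorem~\ref{thm:main}, answers the question for all monad liftings at
once. There is a coarsest behavioural distance $d_H$ among them, and it is induced by the
spherical Hellinger-Kantorovich distance on distributions. We assume of a competing
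lifting only that it gives positive distance to different coins, which is necessary for
its kernel to be bisimilarity. It need not be given by couplings, be continuous, or
preserve isometries. The comparison is given by an explicit inequality that does not
depend on the system.

The Kantorovich distance is strictly finer than $d_H$, so it is not optimal. On the other
hand, no axiomatizable distance shares the robustness of the $\epsilon$-distance, and we
answer the question of~\cite{DS26} about other multiplications negatively
(Section~\ref{sec:LP}). The improvement over $d_K$ keeps polynomial-time approximability
on labelled Markov chains (Theorem~\ref{thm:alg}). It also has an intuitive reading
(Theorem~\ref{thm:span}): two states are close in $d_H$ exactly when, up to bisimilarity,
they can be realized on one state space with close distributions of runs.

Several ingredients are known. The Hellinger-Kantorovich distance and its duality theory
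come from unbalanced optimal transport~\cite{KMV16,CPSV18,LMS18}, and the spherical
version is due to Laschos and Mielke~\cite{LM19}. Semi-couplings appear in~\cite{CPSV18}
and, as pairs of witnesses, in relational program logics~\cite{BO13}. The closest work on
behavioural distances is that of Chatzikokolakis et al.~\cite{CGPX14}, who parametrize
the Kantorovich lifting by a metric on $[0,1]$. We go the other way and extract such a
metric from an arbitrary monad lifting. We glue tests by minima and maxima, as in the
lattice Stone-Weierstrass argument used in~\cite{vBW05}, and we keep track of both errors
of a test, as is done with trade-off functions in~\cite{DRS22}. To our knowledge, the
existence of a coarsest distance and the duality of Section~\ref{sec:span} are new.

\section{The objects of interest}

Let $\cD X$ be the set of discrete probability distributions on $X$. We write $1_x$ for a
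Dirac distribution and $\E_\varphi f=\sum_x\varphi(x)f(x)$. The monad $\cD$ has unit
$\eta(x)=1_x$ and multiplication $\mu(\Phi)=\sum_\varphi\Phi(\varphi)\,\varphi$.

A \emph{labelled Markov process} (LMP) with actions $\cA$ is a map
$\tau\colon S\to(\cD S_\bot)^\cA$, where $S_\bot=S+\{\bot\}$. These are the processes
of~\cite{DS26}, with the mass missing from a subdistribution placed on $\bot$. The sets
$S$ and $\cA$ are arbitrary. Bisimilarity is the largest equivalence on $S$ such that
related states give the same mass to every class, under every action.

A \emph{labelled Markov chain} has one distribution $\tau(s)\in\cD S_\bot$ and one label,
from a finite set, for each state $s$. We read it as an LMP with one action for $\tau$
and one probe action for each label $b$. The probe leads from states labelled $b$ to a
common deadlock state, and from all other states to $\bot$.

By a \emph{distance} we mean a pseudometric bounded by $1$, and $\PMet$ is the category
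of sets with a distance and nonexpansive maps. A distance on $S$ is extended to $S_\bot$
by $d(s,\bot)=1$. We order distances pointwise, so our least fixpoints are the greatest
fixpoints of~\cite{DS26}.

\subsection{Liftings and behavioural distances}

\begin{definition}
A \emph{lifting} $L$ assigns to every $\langle X,d\rangle$ in $\PMet$ a distance $L^d$ on
$\cD X$, in such a way that $\cD f$ is nonexpansive whenever $f$ is. It is \emph{monadic}
if $\eta$ and $\mu$ are nonexpansive. Its \emph{behavioural distance} $d_L$ on an LMP is
the least fixpoint of
\[ \Delta_L(d)(s,t)=\sup_{a\in\cA}L^d(\tau_a(s),\tau_a(t)). \]
\end{definition}

If $d\le d'$, then the identity $\langle X,d'\rangle\to\langle X,d\rangle$ is
nonexpansive, so $\Delta_L$ is monotone. By the Knaster-Tarski theorem, $d_L$ exists and
is the least $d$ with $\Delta_L(d)\le d$.

The Kantorovich lifting is the least expected distance under a coupling. It is monadic
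and gives $d_K$. The L\'evy-Prokhorov lifting gives the $\epsilon$-distance
$d^*$~\cite{DS26}. For finitely supported distributions, the monadic liftings are exactly
those presented by quantitative extensions of the theory of convex
algebras~\cite{MSV24}. Sections~\ref{sec:coins} and~\ref{sec:main} apply without change
to liftings of that monad, on finitely branching LMPs.

Behavioural distances can be rescaled. If $L$ is monadic and $0<c<1$, then so is
$d\mapsto cL^{\min(d/c,1)}$, and its behavioural distance is $c\,d_L$. Hence the
meaningful comparison is the uniform one.

\begin{definition}
We say that $d_L$ is \emph{coarser} than $d_{L'}$, written $d_L\preceq d_{L'}$, if for
every $\delta>0$ there is $\epsilon>0$ such that, on all LMPs, $d_{L'}(s,t)<\epsilon$
implies $d_L(s,t)<\delta$.
\end{definition}

\subsection{Coins}\label{sec:coins}

Give $\{0,1\}$ the discrete distance, and identify $p\in[0,1]$ with the coin
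$p1_1+(1-p)1_0$. A lifting $L$ then induces a distance $m_L$ on $[0,1]$. We call $L$
\emph{faithful} if $m_L(p,q)>0$ for all $p\ne q$.

Faithfulness is needed for the kernel of $d_L$ to be bisimilarity. Indeed, consider two
states whose only action reaches a deadlock state with probabilities $p$ and $q$. Their
distance is at most $m_L(p,q)$.

The following lemma is all that we shall use about a monadic lifting.

\begin{lemma}\label{lem:coin}
Let $L$ be monadic and $m=m_L$.
\begin{enumerate}
\item If $f\colon\langle X,d\rangle\to\langle[0,1],m\rangle$ is nonexpansive, then
$m(\E_\varphi f,\E_\psi f)\le L^d(\varphi,\psi)$.
\item If $p\le p'\le q'\le q$, then $m(p',q')\le m(p,q)$.
\item Nonexpansive maps into $\langle[0,1],m\rangle$ are closed under binary minima and
maxima.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $\varphi\mapsto\E_\varphi f$ is $\mu\circ\cD f$.

(2) We may assume $p<q$. Let $g$ be the affine map with $g(p)=p'$ and $g(q)=q'$. Its
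slope lies in $[0,1]$, so $g(0)\ge p'-p\ge0$ and $g(1)\le q'+1-q\le1$. The restriction of
$g$ to the discrete space $\{0,1\}$ is nonexpansive, because $m\le1$. Apply (1) to it and
to the coins $p$ and $q$.

(3) Let $h=\max(f,g)$. By symmetry, assume $h(x)\le h(y)=f(y)$. Then
$f(x)\le h(x)\le h(y)=f(y)$, so (2) gives $m(h(x),h(y))\le m(f(x),f(y))\le d(x,y)$.
Minima are dual.
\end{proof}

\section{The Hellinger-Kantorovich distance lifting}

A coupling forces two systems to make their random choices with the same probabilities.
We drop this requirement, and charge for the difference between the probabilities.

\subsection{The Hellinger-Kantorovich distance on distributions}

A \emph{semi-coupling} of $\varphi,\psi\in\cD X$ is a pair
$\gamma_0,\gamma_1\in\cD(X\times X)$ such that the first marginal of $\gamma_0$ is
$\varphi$ and the second marginal of $\gamma_1$ is $\psi$. A \emph{kernel} on $X$ is any
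map $G\colon X\times X\to[0,1]$.

\begin{definition}[cf.~\cite{CPSV18,LMS18,LM19}]
For a kernel $G$, the \emph{fidelity} of $\varphi$ and $\psi$ is
\[ \fid_G(\varphi,\psi)=\sup_{\gamma_0,\gamma_1}\ \sum_{x,y}
\sqrt{\gamma_0(x,y)\gamma_1(x,y)}\;G(x,y), \]
where the supremum is over semi-couplings. The \emph{spherical Hellinger-Kantorovich
lifting} is
\[ H^d(\varphi,\psi)=\tfrac2\pi\arccos\fid_{\cos(\pi d/2)}(\varphi,\psi). \]
\end{definition}

By Cauchy-Schwarz, the fidelity lies in $[0,1]$. Pairs outside
$\supp\varphi\times\supp\psi$ contribute nothing. Their mass can be moved into this set,
along rows for $\gamma_0$ and along columns for $\gamma_1$. So it is enough to consider
semi-couplings carried by the product of the supports.

\begin{lemma}\label{lem:index}
For $\alpha,\beta\in\cD I$ and maps $g,h\colon I\to X$,
\[ \fid_G(\cD g(\alpha),\cD h(\beta))\ge\sum_{i\in I}\sqrt{\alpha(i)\beta(i)}\;G(g(i),h(i)). \]
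\end{lemma}

\begin{proof}
The images of $\alpha$ and $\beta$ under $\langle g,h\rangle$ form a semi-coupling. Apply
Cauchy-Schwarz on each fibre of $\langle g,h\rangle$.
\end{proof}

The triangle inequality for $H^d$ is known on metric spaces~\cite{LM19}. We include a
direct proof for our setting.

\begin{proposition}\label{prop:H}
$H$ is a faithful monadic lifting, and
$m_H(\sin^2\alpha,\sin^2\beta)=\frac2\pi|\alpha-\beta|$ for $\alpha,\beta\in[0,\frac\pi2]$.
\end{proposition}

\begin{proof}
Put $\theta=\pi d/2$. Clearly $H^d$ is symmetric and vanishes on the diagonal. Take
semi-couplings $\gamma$ of $\varphi,\psi$ and $\gamma'$ of $\psi,\chi$, carried by the
products of the supports, with values $r$ and $r'$. Define three distributions on triples
$(x,y,z)$ with $\psi(y)>0$:
\[ w_0=\frac{\gamma_0(x,y)\gamma'_0(y,z)}{\psi(y)},\qquad
   w_1=\frac{\gamma_1(x,y)\gamma'_0(y,z)}{\psi(y)},\qquad
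   w_2=\frac{\gamma_1(x,y)\gamma'_1(y,z)}{\psi(y)}. \]
The $x$-marginal of $w_0$ is $\varphi$, and the $z$-marginal of $w_2$ is $\chi$. Consider
the unit vectors
\[ U_0=\sqrt{w_0}\,e^{-i\theta(x,y)},\qquad U_1=\sqrt{w_1},\qquad
   U_2=\sqrt{w_2}\,e^{i\theta(y,z)} \]
in complex $\ell^2$, with the real part of the usual inner product. Then
$\langle U_0,U_1\rangle=r$ and $\langle U_1,U_2\rangle=r'$. Since
$\theta(x,z)\le\theta(x,y)+\theta(y,z)\le\pi$, Lemma~\ref{lem:index} gives
\[ \langle U_0,U_2\rangle\le\sum\sqrt{w_0w_2}\cos\theta(x,z)\le\fid_{\cos\theta}(\varphi,\chi). \]
Angles between unit vectors satisfy the triangle inequality. Hence
$\frac\pi2H^d(\varphi,\chi)\le\arccos r+\arccos r'$, and $H^d$ is a distance.

If $f$ is nonexpansive, then so is $\cD f$: apply Lemma~\ref{lem:index} to a
semi-coupling, with $g$ and $h$ the two projections followed by $f$. The unit is
nonexpansive by the same lemma with $I$ a singleton.

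For the multiplication, let $\Gamma$ be a semi-coupling of $\Phi,\Psi\in\cD\cD X$. For
each pair $\varphi,\psi$ choose a semi-coupling $\gamma^{\varphi\psi}$ that is optimal up
to $\xi$. Apply Lemma~\ref{lem:index} to the two distributions
$\Gamma_j(\varphi,\psi)\gamma_j^{\varphi\psi}(x,y)$, $j=0,1$, on quadruples. This gives
\[ \fid_{\cos\theta}(\mu\Phi,\mu\Psi)\ge\sum_{\varphi,\psi}
\sqrt{\Gamma_0(\varphi,\psi)\Gamma_1(\varphi,\psi)}\;\fid_{\cos\theta}(\varphi,\psi)-\xi . \]
Let $\xi\to0$ and take the supremum over $\Gamma$.

Finally, the coins $p$ and $q$ have fidelity $\sqrt{pq}+\sqrt{(1-p)(1-q)}$, which gives
the formula for $m_H$.
\end{proof}

\subsection{The Hellinger-Kantorovich distance on LMPs}

It is convenient to work with
\[ F(s,t)=\cos\big(\tfrac\pi2d_H(s,t)\big). \]
We extend every kernel $G$ on $S$ to $S_\bot$ by $G(\bot,\bot)=1$ and
$G(s,\bot)=G(\bot,s)=0$, and put
\[ \Theta(G)(s,t)=\inf_{a\in\cA}\fid_G(\tau_a(s),\tau_a(t)). \]
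Then $\Theta$ is monotone and $F=\Theta(F)$. The next lemma allows coinduction with
kernels that do not come from a distance.

\begin{lemma}\label{lem:coind}
If a kernel $G$ on $S$ satisfies $G\le\Theta(G)$, then $G\le F$.
\end{lemma}

\begin{proof}
The distances $d$ with $G\le\cos(\pi d/2)$ include the zero distance and are closed under
suprema. Let $d$ be the largest one. Then
$G\le\Theta(G)\le\Theta(\cos(\pi d/2))=\cos(\pi\Delta_H(d)/2)$. By maximality,
$\Delta_H(d)\le d$, so $d_H\le d$.
\end{proof}

\begin{proposition}\label{prop:kernel}
We have $F\ge1-d_K$. Moreover, $d_H(s,t)=0$ if and only if $s$ and $t$ are bisimilar.
\end{proposition}

\begin{proof}
A coupling is a semi-coupling with $\gamma_0=\gamma_1$. Hence both $1-d_K$ and the
indicator function of bisimilarity satisfy $G\le\Theta(G)$, and Lemma~\ref{lem:coind}
applies.

Conversely, let $d_H(s,t)=0$, $\varphi=\tau_a(s)$ and $\psi=\tau_a(t)$. Fix $c\in S_\bot$
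and put $f_\epsilon(x)=\sin^2\big(\frac\pi2\min(d_H(x,c),\epsilon)\big)$. This map is
nonexpansive into $\langle[0,1],m_H\rangle$, so $\E_\varphi f_\epsilon=\E_\psi f_\epsilon$
by Lemma~\ref{lem:coin}(1). Divide by $\sin^2(\pi\epsilon/2)$ and let $\epsilon\to0$. By
dominated convergence, $\varphi$ and $\psi$ give the same mass to
$\{x\mid d_H(x,c)=0\}$. So the kernel of $d_H$ is a bisimulation.
\end{proof}

\begin{example}\label{ex:coin}
In Figure~\ref{fig:coin}, label $h_p$ by heads and $t_p$ by tails. Take
$p=\frac12+\epsilon$ and $q=\frac12-\epsilon$. The pairs $(h_p,h_q)$ and $(t_p,t_q)$ have
the same Kantorovich distance $y$ and the same value $x$ of $F$. With
$\beta=\sqrt{1-4\epsilon^2}$, the fixpoint equations are
\[ y=(1-\kappa)\big(2\epsilon+(1-2\epsilon)y\big),\qquad x=\kappa+(1-\kappa)\beta x . \]
Therefore
\[ y=\frac{2\epsilon(1-\kappa)}{\kappa+2\epsilon(1-\kappa)},\qquad
   1-x=\frac{(1-\kappa)(1-\beta)}{\kappa+(1-\kappa)(1-\beta)}\le\frac{4\epsilon^2}\kappa . \]
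For $\kappa=\epsilon^{3/2}$ and $\epsilon\to0$, we get $d_K\to1$ and $d_H\to0$. For
$\epsilon=10^{-6}$, we get $y>0.999$ and $\sqrt{1-x^2}<0.064$.
\end{example}

\subsection{The distance $d_H$ is the coarsest monadic distance}\label{sec:main}

A monadic lifting gives us very few operations on $[0,1]$ that are sure to be
nonexpansive. In particular, we cannot use the truncated subtraction on which the logic
for $d_K$ relies. We show that minima, maxima and expectations already suffice to detect
$d_H$.

\begin{definition}
A \emph{test class} on an LMP is a set $\cF$ of maps $S_\bot\to[0,1]$ that contains the
constants and is closed under binary minima and maxima, under changing the value at
$\bot$, and under $f\mapsto(s\mapsto\E_{\tau_a(s)}f)$ for every $a\in\cA$.
\end{definition}

A test $f$ separates $x$ from $y$ well if both of its errors, $f(x)$ and $1-f(y)$, are
small. The first lemma below distributes error budgets over the successors of two states.
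The second combines tests that respect these budgets.

\begin{lemma}\label{lem:minimax}
Let $\varphi,\psi\in\cD X$ and $M>0$. For $x\in\supp\varphi$ and $y\in\supp\psi$, let
$K_{xy}\subseteq[0,M]^2$ be nonempty, compact and convex. Then there are points
$(\alpha_{xy},\beta_{xy})\in K_{xy}$ such that $A(x)=\sup_y\alpha_{xy}$ and
$B(y)=\sup_x\beta_{xy}$ satisfy
\[ \E_\varphi A+\E_\psi B=\sup_{\gamma_0,\gamma_1}\ \sum_{x,y}\
\min_{(\alpha,\beta)\in K_{xy}}\big(\gamma_0(x,y)\alpha+\gamma_1(x,y)\beta\big), \]
where the supremum is over semi-couplings carried by $\supp\varphi\times\supp\psi$.
\end{lemma}

\begin{proof}
The set $K=\prod K_{xy}$ is compact and convex, and the semi-couplings form a convex set.
The function $\sum_{x,y}(\gamma_0(x,y)\alpha_{xy}+\gamma_1(x,y)\beta_{xy})$ is affine in
each of its two arguments, and continuous on $K$ because the sum converges uniformly. By
the minimax theorem~\cite{Fan53}, $\min_K\sup_\gamma=\sup_\gamma\min_K$. At a fixed point
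of $K$, the supremum over $\gamma$ is $\E_\varphi A+\E_\psi B$.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $\cF$ be a test class, $\varphi,\psi\in\cD S_\bot$ and $u,v\ge0$, and let $A,B\ge0$.
Suppose that for all $x\in\supp\varphi$ and $y\in\supp\psi$ some $f_{xy}\in\cF$ has
$uf_{xy}(x)\le A(x)$ and $v(1-f_{xy}(y))\le B(y)$. Then for every $\xi>0$ some $f\in\cF$
has
\[ u\,\E_\varphi f\le\E_\varphi A+\xi\qquad\text{and}\qquad
   v\,\E_\psi(1-f)\le\E_\psi B+\xi. \]
\end{lemma}

\begin{proof}
Choose nonempty finite subsets $X_0$ and $Y_0$ of the two supports with
$u(1-\varphi(X_0))\le\xi$ and $v(1-\psi(Y_0))\le\xi$. Put
$f=\max_{y\in Y_0}\min_{x\in X_0}f_{xy}$. For $x\in X_0$ we have
$f(x)\le\max_yf_{xy}(x)$, so $uf(x)\le A(x)$. For $y\in Y_0$ we have
$f(y)\ge\min_xf_{xy}(y)$, so $v(1-f(y))\le B(y)$. Elsewhere use $0\le f\le1$.
\end{proof}

The next proposition is the central step. It controls the \emph{product} of the two
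errors. This quantity is preserved when one error is traded for the other, and such
trading takes the place of truncated subtraction.

\begin{proposition}\label{prop:lens}
Let $\cF$ be a test class and $s,t\in S$. If $\alpha,\beta>0$ and
$4\alpha\beta>F(s,t)^2$, then some $f\in\cF$ has $f(s)\le\alpha$ and $1-f(t)\le\beta$.
\end{proposition}

\begin{proof}
Call $(\alpha,\beta)$ \emph{achievable} at $(x,y)$ if some $f\in\cF$ has $f(x)\le\alpha$
and $1-f(y)\le\beta$. For $x,y\in S$, let $G(x,y)$ be the infimum of all $r\ge0$ such
that every positive pair with $4\alpha\beta>r^2$ is achievable at $(x,y)$. If
$4\alpha\beta>1$, then $\alpha+\beta>1$, and the constant $\min(\alpha,1)$ achieves the
pair everywhere. So $G$ is a kernel. At $(x,\bot)$ and $(\bot,y)$, with $x,y\in S$, every
pair is achievable, since the value at $\bot$ is free. Thus, for all $x,y\in S_\bot$,
\begin{equation}\label{eq:ach}
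\text{every positive pair with }4\alpha\beta>G(x,y)^2\text{ is achievable at }(x,y).
\end{equation}
By Lemma~\ref{lem:coind}, it is enough to prove $G\le\Theta(G)$. Fix $s,t,a$, put
$\varphi=\tau_a(s)$ and $\psi=\tau_a(t)$, and let $r>\fid_G(\varphi,\psi)$. We show that
$G(s,t)\le r$.

For $M\ge1$, let $K_{xy}=\{(\alpha,\beta)\in[0,M]^2\mid4\alpha\beta\ge G(x,y)^2\}$.
Writing $G$ for $G(x,y)$, we have for all $u,v\ge0$
\[ \min_{K_{xy}}(u\alpha+v\beta)\le\sqrt{uv}\,G+\frac{u+v}{4M}. \]
To see this, take $\alpha=\frac G2\sqrt{v/u}$ and $\beta=\frac G2\sqrt{u/v}$ if this
point lies in $[0,M]^2$. If $\alpha>M$ or $u=0$, take the point $(M,G^2/4M)$ instead. The
case $\beta>M$ or $v=0$ is symmetric.

Lemma~\ref{lem:minimax} now gives $A$ and $B$ with $4A(x)B(y)\ge G(x,y)^2$ on the
supports and $\E_\varphi A+\E_\psi B\le\fid_G(\varphi,\psi)+1/2M$. Take $M$ large and add
a small positive constant to $A$ and $B$. Then $A,B>0$ and
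\[ 4A(x)B(y)>G(x,y)^2,\qquad 4\,\E_\varphi A\cdot\E_\psi B\le(\E_\varphi A+\E_\psi B)^2<r^2 . \]

Let $\alpha,\beta>0$ with $4\alpha\beta>r^2$. Choose $\lambda>0$ with
$\lambda\,\E_\varphi A<\alpha$ and $\lambda^{-1}\E_\psi B<\beta$. By~\eqref{eq:ach}, the
pair $(\lambda A(x),\lambda^{-1}B(y))$ is achievable at $(x,y)$. Lemma~\ref{lem:glue},
with $u=v=1$, gives $f\in\cF$ with $\E_\varphi f\le\alpha$ and $\E_\psi(1-f)\le\beta$.
The test $z\mapsto\E_{\tau_a(z)}f$ then achieves $(\alpha,\beta)$ at $(s,t)$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $L$ be any monadic lifting. For all states $s,t$ of every LMP,
\[ d_L(s,t)\ \ge\ m_L(p,1-p)\qquad\text{whenever}\qquad
\tfrac12\cos\big(\tfrac\pi2d_H(s,t)\big)<p\le\tfrac12 . \]
Consequently, $d_H$ is the coarsest behavioural distance of a faithful monadic lifting:
$H$ is such a lifting, and $d_H\preceq d_L$ for every other one. It is strictly coarser
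than $d_K$, even on finite labelled Markov chains.
\end{theorem}

\begin{proof}
Let $\cF$ be the set of nonexpansive maps
$\langle S_\bot,d_L\rangle\to\langle[0,1],m_L\rangle$. It contains the constants, and it
is closed under minima and maxima by Lemma~\ref{lem:coin}(3). The value at $\bot$ is
free, because $m_L\le1=d_L(s,\bot)$. By Lemma~\ref{lem:coin}(1), every $f\in\cF$
satisfies
\[ m_L(\E_{\tau_a(s)}f,\E_{\tau_a(t)}f)\le L^{d_L}(\tau_a(s),\tau_a(t))\le d_L(s,t). \]
So $\cF$ is a test class. Proposition~\ref{prop:lens}, with $\alpha=\beta=p$, gives
$f\in\cF$ with $f(s)\le p\le1-p\le f(t)$. By Lemma~\ref{lem:coin}(2),
\[ m_L(p,1-p)\le m_L(f(s),f(t))\le d_L(s,t). \]

Now let $L$ be faithful and $0<\delta\le1$. Put $p=(1+\cos(\pi\delta/2))/4$. Then
$p<\frac12$, so $\epsilon=m_L(p,1-p)$ is positive. By the inequality just proved,
$d_H(s,t)\ge\delta$ implies $d_L(s,t)\ge\epsilon$. Hence $d_H\preceq d_L$. The lifting
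$H$ is faithful and monadic by Proposition~\ref{prop:H}, and $d_K\not\preceq d_H$ by
Example~\ref{ex:coin}.
\end{proof}

\subsection{Consequences for the L\'evy-Prokhorov lifting}\label{sec:LP}

Let $c_\epsilon$ be the channel of~\cite{DS26}. It alternates between \emph{send}, which
succeeds with probability $1-\epsilon$, and \emph{ack}, which always succeeds. Its
$\epsilon$-distance from the perfect channel is $d^*(c_\epsilon,c_0)=\epsilon$.

\begin{corollary}
For every faithful monadic lifting $L$ and every $\epsilon>0$, we have
$d_L(c_\epsilon,c_0)\ge m_L(\frac14,\frac34)>0$. In particular, $d_L\not\preceq d^*$.
\end{corollary}

\begin{proof}
Two uses of $F=\Theta(F)$ give $F(c_\epsilon,c_0)\le\sqrt{1-\epsilon}\,F(c_\epsilon,c_0)$.
So $F(c_\epsilon,c_0)=0$, and Theorem~\ref{thm:main} applies with $p=\frac14$.
\end{proof}

Thus no change of lifting reconciles the robustness of $d^*$ with the distribution monad.
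A change of monad structure does not help either. Let $\cD_{\LP}$ be the functor
of~\cite{DS26}, which sends $\langle X,d\rangle$ to the \emph{sub}distributions on $X$
with the distance
\[ \delta_{\LP}(\varphi_0,\varphi_1)=\inf\{\epsilon\mid
\varphi_j(Y)\le\varphi_{1-j}(Y_\epsilon)+\epsilon\text{ for all }Y\subseteq X,\ j=0,1\}. \]
Here $Y_\epsilon$ is the open $\epsilon$-neighbourhood of $Y$. The proof below combines a
rigidity argument, in the spirit of~\cite{DDG16}, with the counterexample of~\cite{DS26}.

\begin{proposition}
The functor $\cD_{\LP}$ on $\PMet$ admits no monad structure.
\end{proposition}

\begin{proof}
Suppose that $(\eta',\mu')$ is one. The identity from the discrete space $X$ to
$\langle X,d\rangle$ is nonexpansive. By naturality, the maps underlying $\eta'$ and
$\mu'$ therefore do not depend on $d$, and they form a monad on sets. Naturality for maps
from a singleton gives $\eta'(x)=e1_x$ for a constant $e$. The law
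$\mu'\circ\eta'=\mathrm{id}$ forces $e>0$.

For probability distributions $\varphi,\psi$ on $X$, put
$\Phi_{\varphi\psi}=\frac e21_{e\varphi}+\frac e21_{e\psi}$. By naturality for
characteristic functions,
\[ \mu'(\Phi_{\varphi\psi})(Y)=g(\varphi(Y),\psi(Y)) \]
for one function $g\colon[0,1]^2\to[0,1]$. Disjoint subsets of a three-element set show
that $g$ is additive. Being nonnegative, it is linear. The law
$\mu'\circ\cD_{\LP}\eta'=\mathrm{id}$, at $\frac e21_x+\frac e21_y$, gives
$g(1,0)=g(0,1)=\frac e2$. Hence $\mu'(\Phi_{\varphi\psi})=\frac e2(\varphi+\psi)$.

Let $d(x,y)=1$ and $\varphi=\frac12(1_x+1_y)$. Since
$\delta_{\LP}(e\varphi,e1_x)=\frac e2$, the distance between $\Phi_{\varphi1_y}$ and
$\Phi_{1_x1_x}$ is at most $\frac e2$. Their images under $\mu'$ are
$\frac e41_x+\frac{3e}41_y$ and $e1_x$, which are at distance $\frac{3e}4$. So $\mu'$ is
not nonexpansive.
\end{proof}

\subsection{Computing the distance}

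We use the ellipsoid method in the following form~\cite[Section~4.3]{GLS88}. A linear
function can be optimized up to $2^{-N}$, in time polynomial in $N$ and the input size,
over a convex body with known inner and outer balls and a polynomial-time weak membership
test.

\begin{theorem}\label{thm:alg}
For a finite labelled Markov chain with rational probabilities, $d_H$ can be computed up
to $2^{-N}$ in time polynomial in $N$ and the size of the chain.
\end{theorem}

\begin{proof}
It is enough to approximate $F$, since $\arccos$ is H\"older continuous. Let $n$ be the
number of states and $D$ a common denominator of the probabilities. We have $F=1$ on
bisimilar pairs, which are found by partition refinement, and $F=0$ on pairs with
different labels. Let $U$ be the set of the remaining pairs. For $G\in[0,1]^U$, put
$\Psi(G)(s,t)=\fid_G(\tau(s),\tau(t))$, using the known values outside $U$. Then
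$F=\Psi(F)$ on $U$. The map $\Psi$ is monotone, convex, and nonexpansive in the maximum
norm.

For $0<\xi<1$, the contraction $(1-\xi)\Psi$ has a unique fixpoint $F_\xi$. It is the
least element of the convex set
\[ C=\{G\in[0,1]^U\mid G\ge(1-\xi)\Psi(G)\}, \]
which contains the cube $[1-\xi,1]^U$. We can evaluate $\Psi$ to any precision, by
maximizing $\sum w(x,y)G(x,y)$ under the convex constraints $w^2\le\gamma_0\gamma_1$ and
upper bounds on the marginals. This gives a weak membership test for $C$, because
$G\ge(1-\xi)\Psi(G)-\xi\delta$ implies $\min(G+\delta,1)\in C$. Minimizing the sum of the
coordinates over $C$ therefore approximates $F_\xi$.

Since $F\in C$, we have $F_\xi\le F$. For the other direction, fix for each pair in $U$ a
semi-coupling that attains $\fid_F$. Let $W$ be the substochastic matrix on $U$ whose
entries are the resulting weights $\sqrt{\gamma_0\gamma_1}$. There is a vector $b\ge0$
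with $F=WF+b$ and $F_\xi\ge(1-\xi)(WF_\xi+b)$. Hence
\begin{equation}\label{eq:err} F-F_\xi\le W(F-F_\xi)+\xi . \end{equation}

Let $\sim_k$ be the $k$-th stage of partition refinement on $S_\bot$, starting from the
partition by labels with $\bot$ alone in its class. Each $(s,t)\in U$ has a rank $k<n$,
with $s\sim_kt$ and $s\not\sim_{k+1}t$. The masses of some $\sim_k$-class under $\tau(s)$
and $\tau(t)$ differ by at least $1/D$. By Cauchy-Schwarz, the total weight of the
$\sim_k$-related successor pairs is at most
\[ \sum_{E\in S_\bot/\sim_k}\sqrt{\tau(s)(E)\,\tau(t)(E)}\le\sqrt{1-D^{-2}}\le1-\rho,
\qquad\rho=\frac1{2D^2}. \]
So, with probability at least $\rho$, the random walk defined by $W$ leaves $U$ or moves
to a pair of smaller rank. Its expected time in $U$ is thus at most $n\rho^{-n}$.
Iterating~\eqref{eq:err} gives $F-F_\xi\le\xi n\rho^{-n}$, so a value of $\xi$ with
polynomially many bits suffices.
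\end{proof}

\section{The distance, coalgebraically}\label{sec:span}

A coalgebraic bisimulation is a span of homomorphisms. The $\epsilon$-bisimulations
of~\cite{DS26} arise when its two squares commute only approximately. We keep the squares
exact, and let the apex carry two different transition structures.

\begin{definition}
Write $TX=(\cD X_\bot)^\cA$. A \emph{twin span} over an LMP $\tau$ consists of two LMPs
$b^0,b^1$ on one set $Z$ and two maps $\pi_0,\pi_1$ such that both squares below commute.
\[ \xymatrix@R=1.5em{
S\ar[d]_\tau & Z\ar[l]_{\pi_0}\ar[d]_{b^0}\ar@{=}[r] & Z\ar[d]^{b^1}\ar[r]^{\pi_1} & S\ar[d]^\tau\\
TS & TZ\ar[l]^{T\pi_0} & TZ\ar[r]_{T\pi_1} & TS} \]
A state $z\in Z$ is \emph{over} $(s,t)$ if $\pi_0z=s$ and $\pi_1z=t$.
\end{definition}

So $z$ behaves as $s$ under $b^0$ and as $t$ under $b^1$. Changes of probabilities on a
fixed state space are also compared with bisimilarity in~\cite{SBKPQ24}, one step at a
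time. Here we compare whole runs.

A scheduler $\sigma$ chooses an action from the sequence of states visited so far. Let
$P_j$ be the distribution of the first $k$ steps from $z$ under $\sigma$ and $b^j$, where
$\bot$ is absorbing. Define
\[ \mathrm{bc}(z)=\inf_{\sigma,k}\sum_\omega\sqrt{P_0(\omega)P_1(\omega)},\qquad
   \mathrm{tv}(z)=\sup_{\sigma,k}\ \tfrac12\sum_\omega|P_0(\omega)-P_1(\omega)| . \]
These are the worst Bhattacharyya coefficient and the worst total variation distance
between runs.

The second quantity has an exact logical counterpart. Let $\cM$ be the logic
\[ f::=c\mid\min(f,g)\mid\max(f,g)\mid\theta f+(1-\theta)g\mid\langle a\rangle_cf
\qquad(c,\theta\in[0,1]), \]
where $\langle a\rangle_cf(s)$ is the expectation of $f$ under $\tau_a(s)$, with the value
$c$ at $\bot$. Negation is definable, since
$1-\langle a\rangle_cf=\langle a\rangle_{1-c}(1-f)$. In effect, $\cM$ is the logic
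of~\cite{DGJP04} with convex combinations in place of truncated subtraction. Put
$d_\cM(s,t)=\sup_{f\in\cM}|f(s)-f(t)|$.

\begin{theorem}\label{thm:span}
For all states $s,t$ of an LMP,
\[ \cos\big(\tfrac\pi2d_H(s,t)\big)=\sup_z\,\mathrm{bc}(z)\qquad\text{and}\qquad
   d_\cM(s,t)=\inf_z\,\mathrm{tv}(z), \]
where $z$ ranges over the states over $(s,t)$ in all twin spans.
\end{theorem}

\begin{proof}
Let $Q(u,v)$ be either $\sqrt{uv}$ or $\min(u,v)$. In a twin span, put
\[ Q_z(u,v)=\inf_{\sigma,k}\sum_\omega Q\big(uP_0(\omega),vP_1(\omega)\big),
\qquad Q_\bot=Q. \]
Then $Q_z(1,1)$ is $\mathrm{bc}(z)$ in the first case and $1-\mathrm{tv}(z)$ in the
second. The sum does not increase with $k$, because $Q$ is superadditive. A scheduler may
start with any action $a$ and continue with nearly optimal schedulers for the successors.
Letting $k\to\infty$, dominated convergence gives
\begin{equation}\label{eq:step}
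Q_z(u,v)\le\sum_{z'\in Z_\bot}Q_{z'}\big(u\,b^0_a(z)(z'),\,v\,b^1_a(z)(z')\big).
\end{equation}

\emph{Every twin span gives a bound.} Let $G(s,t)=\sup_z\mathrm{bc}(z)$.
By~\eqref{eq:step} and Lemma~\ref{lem:index}, $G\le\Theta(G)$. Hence $G\le F$ by
Lemma~\ref{lem:coind}.

For $Q=\min$, we prove by induction on $f\in\cM$ that, for all $z$ and $u,v\ge0$,
\[ uf(\pi_0z)+v\big(1-f(\pi_1z)\big)\ge Q_z(u,v). \]
For constants take $k=0$. Convex combinations are immediate. For a minimum, use the
argument that is smaller at $\pi_0z$. For a maximum, use the argument that is larger at
$\pi_1z$. For a modality, expand both expectations over $z'\in Z_\bot$, apply the
induction hypothesis to each term, and use~\eqref{eq:step}. Taking $u=v=1$ and using
negation, we obtain $d_\cM(s,t)\le\mathrm{tv}(z)$.

\emph{The bounds are approached.} Let $\cF$ be the test class of all formulas of $\cM$,
with arbitrary values at $\bot$. For $x,y\in S_\bot$, define, in the two cases
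respectively,
\[ e_{xy}(u,v)=\sqrt{uv}\,F(x,y),\qquad
   e_{xy}(u,v)=\inf_{f\in\cF}\big(uf(x)+v(1-f(y))\big). \]
In both cases $e_{xy}$ is monotone, is at most $Q$, and vanishes if exactly one of $x,y$
is $\bot$. We claim that, for all $s,t\in S$ and $a\in\cA$,
\begin{equation}\label{eq:split}
e_{st}(u,v)\le\sup_{\gamma_0,\gamma_1}\sum_{x,y}e_{xy}\big(u\gamma_0(x,y),v\gamma_1(x,y)\big),
\end{equation}
where the supremum is over the semi-couplings of $\varphi=\tau_a(s)$ and
$\psi=\tau_a(t)$.

In the first case this follows from $F=\Theta(F)$. In the second, let $K_{xy}$ be the
closure of $\{(uf(x),v(1-f(y)))\mid f\in\cF\}$. It is convex, because $\cM$ has convex
combinations. Lemma~\ref{lem:minimax} gives $A,B$ such that $\E_\varphi A+\E_\psi B$ is
at most the right-hand side of~\eqref{eq:split}. Lemma~\ref{lem:glue}, applied to $A+\xi$
and $B+\xi$, gives $f\in\cF$ with
$u\E_\varphi f+v\E_\psi(1-f)\le\E_\varphi A+\E_\psi B+4\xi$. The left-hand side is at
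least $e_{st}(u,v)$, since $x\mapsto\E_{\tau_a(x)}f$ is a formula. This
proves~\eqref{eq:split}.

We may restrict~\eqref{eq:split} to semi-couplings carried by
$(S\times S)\cup\{(\bot,\bot)\}$. Indeed, for $x,y\in S$, move the masses
$\gamma_0(x,\bot)$ and $\gamma_1(\bot,y)$ to $(x,x)$ and $(y,y)$, and move
$\gamma_0(\bot,y)$ and $\gamma_1(x,\bot)$ to $(\bot,\bot)$. The marginals are preserved,
and the sum does not decrease.

Fix $\xi>0$. Let $Z=S\times S\times[0,\infty)^2\times\mathbb N$, with the first two
projections as $\pi_0$ and $\pi_1$. For $z=(s,t,u,v,k)$ and $a\in\cA$, choose such a
semi-coupling whose sum is at least $e_{st}(u,v)-2^{-k}\xi(u+v)$. Let $b^j_a(z)$ give
probability $\gamma_j(\bot,\bot)$ to $\bot$, and probability $\gamma_j(x,y)$ to
\[ \big(x,\ y,\ u\gamma_0(x,y),\ v\gamma_1(x,y),\ k+1\big). \]
This is a twin span. Start it in $z=(s,t,1,1,0)$, under any scheduler. After a run
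$\omega$ that has not terminated, the two stored weights are $P_0(\omega)$ and
$P_1(\omega)$. Let $V_k$ be the sum of $e_{xy}(P_0(\omega),P_1(\omega))$ over the runs of
length $k$, where $(x,y)$ is the last pair of $\omega$, or $(\bot,\bot)$ if it has
terminated. By construction, $V_{k+1}\ge V_k-2^{1-k}\xi$. Since $e_{xy}\le Q$, we conclude
that $Q_z(1,1)\ge e_{st}(1,1)-4\xi$. Finally, $e_{st}(1,1)$ is $F(s,t)$ in the first case
and $1-d_\cM(s,t)$ in the second.
\end{proof}

\begin{corollary}\label{cor:logic}
On every LMP,
\[ 1-\cos\big(\tfrac\pi2d_H\big)\ \le\ d_\cM\ \le\ \sin\big(\tfrac\pi2d_H\big). \]
On a labelled Markov chain, the probabilities of any measurable set of traces from $s$
and from $t$ differ by at most $d_\cM(s,t)$.
\end{corollary}

\begin{proof}
Two distributions with Bhattacharyya coefficient $\beta$ have total variation distance
between $1-\beta$ and $\sqrt{1-\beta^2}$. So the inequalities follow from
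Theorem~\ref{thm:span}.

Let $a$ be the action of the chain, and let $E$ be an event that depends on finitely many
steps. By induction on their number, the probability of $E$ is a formula
$\max_b\min(\langle b\rangle_01,\langle a\rangle_{c_b}f_b)$. Here $b$ ranges over the
labels, $f_b$ is the formula for what remains of $E$ after reading $b$, and
$c_b\in\{0,1\}$ records whether the trace that terminates after $b$ is in $E$. Such
events approximate every measurable set under both trace distributions at once.
\end{proof}

\section{Concluding remarks}

The behavioural distances of faithful monad liftings have a coarsest member, and it is
not the Kantorovich distance. The distance $d_H$ lets the deviations of
Example~\ref{ex:coin} accumulate quadratically instead of linearly. It keeps a monad, a
logic, a bound on linear-time properties and a polynomial-time approximation algorithm.
Any distance that is more tolerant in the uniform sense, as the $\epsilon$-distance is on
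a lossy channel, cannot come from a faithful monad lifting.

Three limits of these results remain. We treated discrete distributions only. We treated
termination as a point at distance $1$, so Theorem~\ref{thm:main} does not cover liftings
of the subdistribution monad that handle missing mass differently. Finally,
Theorem~\ref{thm:alg} concerns labelled Markov chains. With several probabilistic actions
the computation becomes a two-player game, for which the recent algorithm for
maximum-norm contractions described in~\cite{Fea26} is the natural tool to try.

\end{document}
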